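\documentclass{elsarticle}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\Alt}[1]{\mathrm{Alt}(#1)}
\newcommand{\QT}[1]{\mathrm{QT}(#1)}
\newcommand{\qt}{\mathrm{qt}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\bin}{\mathrm{bin}}
\newcommand{\num}{\mathrm{num}}
\newcommand{\Product}{\textsc{Product}}
\newcommand{\Index}{\textsc{Index}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\begin{frontmatter}

\title{A Myhill-Nerode theorem for alternating state complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
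The state complexity of an infinite automaton counts the states it can reach within $n$ steps.
Fijalkow proved that for alternating automata it is at least the logarithm of the size of the \textit{query table} of the language, and asked whether the converse holds.

We determine the growth rates for which it does.
For every $\ell \ge 1$, a language has alternating state complexity $O(n^\ell)$ if and only if its query tables have size $2^{O(n^\ell)}$.
The converse also holds for exponential rates.
It fails in between, and we compute the worst possible gap up to a constant factor: it is $\log n$ at rate $n^{\log n}$, and $\sqrt{n}$ at rate $2^{\sqrt n}$.
This requires a lower bound technique stronger than query tables, which also shows that some languages have no asymptotically minimal alternating automaton.

We give two applications, which settle the other two questions concluding Fijalkow's paper.
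Every probabilistic language has linear alternating state complexity, including one that was conjectured to require exponentially many states.
Each polynomial class has a complete language, and that same probabilistic language is complete for the linear class.
\end{abstract}

\begin{keyword}
State Complexity \sep Alternating Automata \sep Myhill-Nerode Theorem \sep Probabilistic Languages \sep Condensers
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Karp~\cite{Karp67} proposed to measure an infinite automaton by the number $s(n)$ of states it can reach on words of length at most $n$.
This function is its \textit{state complexity}.
For deterministic automata the Myhill-Nerode theorem~\cite{Nerode58} says everything about it:
counting left quotients gives a lower bound, and a single automaton attains this bound for all $n$.

\vskip1em
Fijalkow~\cite{Fijalkow18,Fijalkow20} carried this measure over to alternating automata~\cite{CKS81}, and proved one half of such a theorem.
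Given a language $L$, the \textit{profile} of order $n$ of a word $v$ is the set of words $u$ of length at most $n$ such that $uv \in L$.
The \textit{query table} of order $n$ is the set of all these profiles.
An alternating automaton of state complexity $s$ allows for at most $2^{s(n)}$ of them.
His paper~\cite{Fijalkow20} ends with three questions.
\begin{enumerate}
\item What is the alternating state complexity of probabilistic languages? It was conjectured that it is not always subexponential.
\item Do query tables characterise alternating state complexity? The expected answer was negative, but no technique was available to prove it.
\item Are there reductions respecting alternating state complexity, with complete languages?
\end{enumerate}
Our aim is to answer all three. The second one is the key to the others, as two examples will illustrate.

\vskip1em
Consider first the word problem of a finitely generated group, i.e., the set of words over the generators and their inverses which evaluate to the identity.
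The profile of order $n$ of a word depends only on the element it represents, and it is empty if this element lies outside the ball of radius $n$.
So there are $2^{O(n)}$ profiles.
Our results turn this count into an alternating automaton of linear state complexity, whatever the group.

\vskip1em
Our second example is
\[
\Product = \set{u_1 \sharp \cdots \sharp u_k \mid u_i \in \set{0,1}^*,\ \bin(u_1) \cdots \bin(u_k) > 1/2},
\]
where $\bin(a_1 \cdots a_n)$ is the number written $0.a_n \cdots a_1$ in binary.
It is shown in~\cite{Fijalkow20} that this is a probabilistic language in the sense of Rabin~\cite{Rabin63} and that deterministic automata need exponentially many states for it.
It is the language for which the conjecture above was made.
However, its profiles are the traces of half-spaces on $2^{O(n)}$ points in a space of fixed dimension, so there are only $2^{O(n)}$ of them.
Once again linearly many states are enough.

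\vskip1em
\textbf{Alternating automata are networks.}
Let us evaluate an alternating automaton from right to left, each state holding one bit which says whether it accepts the current suffix.
A state at distance $n$ from the initial state can only consult states at distance at most $n+1$.
Information thus travels towards the initial state at bounded speed.
The query table measures how much information must be \textit{stored} within distance $n$, but the automaton must also \textit{transport} it there.
A message can be sent through few states by cutting it into pieces, provided that it leaves early.
We will show that this is affordable at polynomial rates and unnecessary at exponential rates.
At intermediate rates the delays add up, and the automaton has to pay with more states.

\vskip1em
\textbf{Contributions of the paper.}
We write $\Alt{f}$ for the class of languages of alternating state complexity $O(f)$, and $\QT{f}$ for the class of languages whose query tables have size $2^{O(f)}$.
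Section~\ref{sec:defs} contains the definitions and Section~\ref{sec:related} discusses earlier work.
We develop an upper bound technique in Section~\ref{sec:upper} and a matching lower bound technique in Section~\ref{sec:lower}. They give the following results.
\begin{itemize}
\item \textbf{Characterisation}: in Section~\ref{sec:characterisation} we give a necessary and sufficient condition on $f$ for the equality $\Alt{f} = \QT{f}$.
It applies to every non-decreasing $f$ which is at least linear and satisfies $f(n+1) = O(f(n))$.

\item \textbf{Exact gap}: in Section~\ref{sec:gap} we find, for regularly growing $f$, the optimal factor $\rho$ such that $\QT{f} \subseteq \Alt{\rho f}$. For $\ell \ge 1$, $0 < \theta < 1$ and $c > 1$ it is as follows.
\[
\begin{array}{c|cccc}
f(n) & n^\ell & n^{\log n} & 2^{n^\theta} & c^n \\ \hline
\rho(n) & 1 & \log n & n^{\min(\theta,1-\theta)} & 1
\end{array}
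\]
We deduce that asymptotically minimal alternating automata need not exist.

\item \textbf{Probabilistic languages}: in Section~\ref{sec:probabilistic} we prove that they all belong to $\Alt{n}$. This is optimal for each non-regular one.

\item \textbf{Completeness}: in Section~\ref{sec:complete} we define reductions and give a complete language for each class $\Alt{n^\ell}$. The language $\Product$ is complete for $\Alt{n}$.
\end{itemize}

\section{Definitions}
\label{sec:defs}

\subsection{State Complexity}

Alphabets are finite, $\varepsilon$ is the empty word, and $\log$ is in base $2$.
The letters of a word $x$ are $x(0), x(1), \ldots$
We say that $X(v)$ \textit{determines} $Y(v)$ if $X(v) = X(v')$ implies $Y(v) = Y(v')$ for all words $v,v'$.

An \textit{alternating automaton} over $A$ has a possibly infinite set of states $Q$, an initial state $q_0$, a set $F \subseteq Q$ of accepting states,
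and for each state $q$ and letter $a$ a finite positive boolean formula $\delta(q,a)$ over $Q$.
As in~\cite{Fijalkow20}, there is no constraint on the size or the computability of these formulae.
The set $\chi(v)$ of states accepting $v$ is given by
\[
\chi(\varepsilon) = F, \qquad \chi(av) = \set{q \in Q \mid \chi(v) \models \delta(q,a)},
\]
and the automaton recognises $\set{v \mid q_0 \in \chi(v)}$.
This is equivalent to the semantics by acceptance games.

Let $Q_0 = \set{q_0}$, and let $Q_{n+1}$ consist of $Q_n$ and of the states occurring in $\delta(q,a)$ for some $q \in Q_n$ and $a \in A$.
For $n < 0$ we let $Q_n = \emptyset$.
The \textit{state complexity} of the automaton is $s(n) = |Q_n|$.
A language is in $\Alt{f}$ if it is recognised by an alternating automaton with $s = O(f)$.
Writing $\chi_n(v) = \chi(v) \cap Q_n$, we have for every integer $n$ and every word $x$:
\begin{equation}
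\label{eq:speed}
\chi_{n}(v) \text{ determines } \chi_{n - |x|}(xv).
\end{equation}

\subsection{Query Tables}

\begin{definition}[Query Table~\cite{Fijalkow20}]
The profile of order $n$ of a word $v$ with respect to $L$ is $\pi_n(v) = \set{u \in A^{\le n} \mid uv \in L}$.
The size $\qt_L(n)$ of the query table of order $n$ is the number of different profiles of order $n$.
\end{definition}

The class $\QT{f}$ consists of the languages $L$ such that $\log \qt_L(n) = O(f(n))$.
Equivalently, the left quotients of $L$ by words of length at most $n$ lie in a lattice generated by $O(f(n))$ languages, which is the other formulation used in~\cite{Fijalkow20}.
(To get generators, write the profiles in binary and take one language for each value of each bit.)
For every word $x$ of length at most $n$:
\begin{equation}
\label{eq:profile}
\pi_{n}(v) \text{ determines } \pi_{n - |x|}(xv).
\end{equation}
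We define
\[
h_L(n) = n + 1 + \lceil \log \qt_L(n) \rceil.
\]

\begin{lemma}
\label{lem:easy}
If an alternating automaton of state complexity $s$ recognises $L$, then $s(n) \ge \log \qt_L(n)$; hence $\Alt{f} \subseteq \QT{f}$.
If moreover $L$ is not regular, then $s(n) \ge n+1$, and so $s(n) \ge h_L(n)/2$.
\end{lemma}

\begin{proof}
The first statement is the lower bound of~\cite{Fijalkow20}: by~\eqref{eq:speed}, $\chi_n(v)$ determines $\pi_n(v)$.
For the second, if $Q_{n+1} = Q_n$ for some $n$, then only finitely many states are reachable and $L$ is regular.
\end{proof}

\subsection{Bounds}

\begin{definition}[Bound]
A bound is a non-decreasing function $f : \N \to \R$ for which there is a constant $K$ such that $f(n) \ge n+1$ and $f(n+1) \le K f(n)$ for all $n$.
\end{definition}

An expression such as $n^2$ or $2^{\sqrt n}$ stands for a bound with that order of growth.
Both conditions are natural.
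By Lemma~\ref{lem:easy}, sublinear state complexity yields only regular languages.
Moreover $h_L$ is always a bound, with $K = |A| + 2$.
Indeed $\pi_{n+1}(v)$ is determined by $\pi_0(v)$ and the profiles $\pi_n(av)$ for $a \in A$, so $\qt_L(n+1) \le 2\, \qt_L(n)^{|A|}$.

The \textit{checkpoints} of a bound $f$ are defined as follows: $m_0 = 0$, and $m_j$ is the least $m$ such that $f(m) > 2 f(m_{j-1})$.
They satisfy
\begin{equation}
\label{eq:checkpoints}
2 f(m_{j-1}) < f(m_j) \le 2K f(m_{j-1})
\qquad \text{and} \qquad
\sum_{i=1}^{j} f(m_i) \le 4K f(m_{j-1}).
\end{equation}
Whenever a sequence $(m_j)$ has been fixed, we write $T_j = m_j - m_{j-1}$.

\section{Related Works}
\label{sec:related}

The closest work is Fijalkow's~\cite{Fijalkow18,Fijalkow20}, which introduced the classes $\Alt{f}$ and the query tables, and used them to study the polynomial classes and the prime numbers.
Schlage-Puchta~\cite{SchlagePuchta23} then proved the exponential lower bound for the prime numbers conjectured there, and showed that the squarefree integers have complexity $\Theta(2^n)$.
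All these lower bounds are obtained by counting profiles.
We are not aware of an earlier answer to any of the three questions of the introduction.

\vskip1em
For finite automata, the converse of the query table bound is classical:
one writes in binary the states of a deterministic automaton for the reversed language~\cite{CKS81,Leiss81}.
Doing this separately for each order $m$ gives an infinite automaton of state complexity $O(\sum_{m \le n} h_L(m))$.
This is enough at exponential rates, but at polynomial rates it loses a factor $n$.
Our results say when this loss can be avoided.

\vskip1em
Counting the behaviours which can be told apart within $n$ steps is also the traditional way of proving lower bounds for real-time machines, as in the works of Hartmanis and Stearns~\cite{HartmanisStearns65} and Cole~\cite{Cole69}.
Our upper bound borrows two familiar ideas.
Information is kept in zones of geometrically increasing size, as in the simulation of Hennie and Stearns~\cite{HennieStearns66}.
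An outdated copy is used together with a record of the recent updates while a fresh copy is being prepared, as in global rebuilding~\cite{Overmars83}.

\vskip1em
Our lower bound uses the point-line condenser of Zuckerman~\cite{Zuckerman07}, which we analyse with the incidence bound of Vinh~\cite{Vinh11}.
The counting argument for probabilistic languages is the usual bound on the VC dimension of half-spaces, combined with the Sauer-Shelah lemma~\cite{Sauer72,Shelah72}.

\section{An Upper Bound Technique}
\label{sec:upper}

In this section we build alternating automata from query tables.
Subsection~\ref{subsec:registers} introduces a convenient way of describing automata, Subsection~\ref{subsec:pipeline} contains the construction, and Subsection~\ref{subsec:first} draws a first consequence.

\subsection{Register Systems}
\label{subsec:registers}

A \textit{register} of width $w$ is a function $X : A^* \to \set{0,1}^w$, together with a natural number called its \textit{rank}.

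\begin{definition}[Register System]
A register system for $L$ is a family of registers, finitely many of each rank, such that:
\begin{itemize}
\item[(i)] the values at $v$ of the registers of rank $0$ determine whether $v \in L$;
\item[(ii)] for every register $X$ of rank $d$ and every letter $a$, the values at $v$ of the registers of rank at most $d+1$ determine $X(av)$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:registers}
Consider a register system for $L$, and let $W(n)$ be the total width of its registers of rank at most $n$.
Then $L$ is recognised by an alternating automaton with $s(n) \le 2W(n) + 3$.
\end{lemma}

\begin{proof}
We describe each state by the language it is meant to accept.
For each register $X$, position $i$ and bit $b$, there is a state for the set of words $v$ such that bit $i$ of $X(v)$ is $b$; it inherits the rank of $X$.
There is an initial state for $L$, of rank $0$, and there are two sinks, for $A^*$ and $\emptyset$.
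A state is accepting if its language contains $\varepsilon$.

Let $q$ be a state of rank $d$ and $a$ a letter.
By (i) and (ii), whether $av$ belongs to the language of $q$ is a boolean function of the bits at $v$ of the registers of rank at most $d+1$.
We write this function in disjunctive normal form and replace each literal by the corresponding state, using the sinks for constants.
This gives a positive formula $\delta(q,a)$.
By induction on the length of words, each state accepts the intended language.
Apart from the sinks, the states in $Q_n$ have rank at most $n$.
\end{proof}

\subsection{The Pipeline Method}
\label{subsec:pipeline}

\begin{theorem}
\label{thm:pipeline}
Let $L$ be a language, $0 = m_0 < m_1 < \cdots$ integers, and $\eta_1, \eta_2, \ldots$ real numbers in $(0,1/4]$. Let
\[
d_j = m_j - 2 \sum_{i=1}^{j} \floor{\eta_i T_i}.
\]
Then $L$ is recognised by an alternating automaton such that
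\[
s(n) \le C \sum_{j \ge 1,\ d_{j-1} \le n} \frac{h_L(m_j)}{\eta_j}
\]
for all $n$, where $C$ depends only on the alphabet.
\end{theorem}

The automaton has one stage for each $j \ge 1$.
Stage $j$ periodically records the profile of order $m_j$, and sends it in small blocks from rank $d_j$ to rank $d_{j-1}$.
The record is out of date when it arrives, but together with the letters read in the meantime it gives the current profile of order $m_{j-1}$.

\begin{proof}
Let $v^{(t)}$ be the word $v$ with its first $t$ letters removed; it is empty if $t \ge |v|$.

We describe the registers of stage $j$.
Let $T = T_j$, $P = 1 + \floor{\eta_j T}$, $h = h_L(m_j)$ and $w = \lceil h/P \rceil$. Note that
\[
d_j - d_{j-1} = T - 2(P-1) \ge T/2 > 0.
\]
Fix an injective encoding of the profiles of order $m_j$ by $P$ blocks of $w$ bits, and let $c(v) = (c_0(v), \ldots, c_{P-1}(v))$ be the encoding of $\pi_{m_j}(v)$.
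The registers, all written in binary, are:
\begin{itemize}
\item the \textit{clock} $r(v) = |v| \bmod P$, of rank $d_{j-1}$;
\item the \textit{window}, which is the prefix of $v$ of length $\min(T,|v|)$, of rank $d_{j-1}$;
\item the \textit{record} $S(v) = c(v^{(r(v))})$, of rank $d_j$;
\item the \textit{cells} $Z_0, \ldots, Z_T$, where $Z_0(v)$ is block number $r(v)$ of $S(v)$ and $Z_t(v) = Z_0(v^{(t)})$.
The rank of $Z_t$ is $\max(d_j - t, d_{j-1})$.
\end{itemize}

\textit{Claim: the values at $v$ of the registers of stage $j$ and rank $d_{j-1}$ determine $\pi_{m_{j-1}}(v)$.}

If the window has fewer than $T$ letters, then it is $v$ itself.
Otherwise, the clock gives the unique $t \in \set{T-P+1, \ldots, T}$ congruent to $|v|$ modulo $P$.
Write $v = xy$ with $|x| = t$. The window gives $x$, and $|y|$ is a multiple of $P$.
For $0 \le i < P$, the word $v^{(t-i)}$ has clock $i$ and record $c(y)$, so $Z_{t-i}(v) = c_i(y)$.
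This cell has rank $d_{j-1}$, because $t - i \ge T - 2(P-1) = d_j - d_{j-1}$.
We thus know $\pi_{m_j}(y)$, and by~\eqref{eq:profile} we know $\pi_{m_j - t}(v)$.
The claim follows since $m_j - t \ge m_{j-1}$.

\vskip1em
For $j = 1$ the claim is condition (i). We now check (ii).
The clock and the window at $av$ are determined by their own values at $v$.
For $t \ge 1$ we have $Z_t(av) = Z_{t-1}(v)$, and the rank of $Z_{t-1}$ exceeds that of $Z_t$ by at most one.
So (ii) holds for these registers, in every stage.

It remains to consider $S$ and $Z_0$.
If $r(av) \neq 0$ then $S(av) = S(v)$.
Otherwise $S(av) = c(av)$, which by the claim is determined by the values at $av$ of the registers of stage $j+1$ and rank $d_j$.
As $d_{j+1} > d_j$, these are a clock, a window and cells $Z_t$ with $t \ge 1$.
We have just seen that their values at $av$ are determined by the values at $v$ of the registers of rank at most $d_j + 1$.
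Finally, $Z_0(av)$ is determined by $S(av)$ and $r(av)$.

\vskip1em
Since $P \le T \le h$, the clock, the window and the record of stage $j$ have total width $O(h)$.
Since $P > \eta_j T$, its cells have total width
\[
(T+1) w \le 2T (h/P + 1) \le 2h/\eta_j + 2h.
\]
All registers of stage $j$ have rank at least $d_{j-1}$, so Lemma~\ref{lem:registers} concludes the proof.
\end{proof}

\subsection{A First Application of the Pipeline Method}
\label{subsec:first}

For every language, the lower bound of Lemma~\ref{lem:easy} is attained up to an arbitrarily small dilation of the argument.

\begin{theorem}
\label{thm:dilation}
For every language $L$ and every $\eta \in (0,1]$, there exists an alternating automaton recognising $L$ such that
\[
s(n) \le \frac{C}{\eta} \cdot h_L(\floor{(1+\eta) n})
\]
for all $n$, where $C$ depends only on the alphabet.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:pipeline} to the checkpoints of the bound $h_L$, with $\eta_j = \eta/4$.
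Then $d_j \ge (1 - \eta/2) m_j \ge m_j/(1+\eta)$.
Let $J$ be the largest index such that $d_{J-1} \le n$.
By~\eqref{eq:checkpoints} we have $s(n) = O(h_L(m_{J-1})/\eta)$, and $m_{J-1} \le (1+\eta) n$.
\end{proof}

\begin{corollary}
\label{cor:polynomial}
If $f$ is a bound such that $f(2n) = O(f(n))$, then $\Alt{f} = \QT{f}$.
In particular $\Alt{n^\ell} = \QT{n^\ell}$ for every real $\ell \ge 1$.
\end{corollary}

\section{A Lower Bound Technique}
\label{sec:lower}

In the pipeline, each stage waits for a whole record before passing anything on, so the delays of the stages add up.
We now construct languages for which every alternating automaton suffers from this.
We need functions whose output remains very uncertain as long as the input is somewhat uncertain, and these are provided by condensers.

\subsection{Condensers}

Let $\kappa_0 = 24$ and $\kappa_i = \floor{3 \kappa_{i-1}/2}$.

\begin{lemma}
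\label{lem:condenser}
For $i' < i$, there is a family of $2^{i-i'}$ maps from $\set{0,1}^{3\kappa_i}$ to $\set{0,1}^{3\kappa_{i'}}$ such that
every set of size at least $2^{2\kappa_i}$ has an image of size at least $2^{(2 + 1/8)\kappa_{i'}}$ under one of them.
\end{lemma}

\begin{proof}
By composition it is enough to treat the case $i' = i-1$.
Let $q = 2^{\kappa_i}$ and identify $\set{0,1}^{3\kappa_i}$ with $\F_q^3$.
Following~\cite{Zuckerman07}, the two maps send $(a,b,c)$ to the line $y = ax+b$ and to the point $(c,ac+b)$ of this line.
Each output is described by $2\kappa_i \le 3\kappa_{i-1}$ bits, which we pad with zeros.

Let $B \subseteq \F_q^3$ have size at least $q^2$, and let $\Lambda$ and $\Pi$ be its two images.
We recall the proof of the incidence bound.
For $z \in \F_q^2$, let $\nu(z)$ be the number of lines of $\Lambda$ through $z$.
Then $\sum_z \nu(z) = q|\Lambda|$, and $\sum_z \nu(z)(\nu(z)-1) \le |\Lambda|^2$ because two lines meet at most once.
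Hence $\sum_z (\nu(z) - |\Lambda|/q)^2 \le q|\Lambda|$.
Distinct elements of $B$ give distinct incident pairs, so by the Cauchy-Schwarz inequality
\[
q^2 \le |B| \le \sum_{z \in \Pi} \nu(z) \le \frac{|\Pi| |\Lambda|}{q} + \sqrt{q |\Pi| |\Lambda|}.
\]
If both images had size less than $q^{3/2}/2$, the right-hand side would be less than $3q^2/4$.
So one of them has size at least $2^{3\kappa_i/2 - 1}$, and
$3\kappa_i/2 - 1 \ge (9\kappa_{i-1} - 7)/4 \ge (2 + 1/8) \kappa_{i-1}$.
\end{proof}

\subsection{The Hard Languages}

Let $f$ be a bound and $(m_j)$ its checkpoints.
For $j \ge 1$, let $k_j$ be the largest of the numbers $\kappa_i$ which is at most $24 f(m_j)$. Then
\begin{equation}
\label{eq:k}
16 f(m_j) < k_j \le 24 f(m_j),
\end{equation}
and by~\eqref{eq:checkpoints} we have $k_{j-1} < k_j \le 3K k_{j-1}$ for $j \ge 2$.
Let $X_0 = \set{0,1}$, and $X_j = \set{0,1}^{3k_j}$ for $j \ge 1$.

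For $j \ge 2$, Lemma~\ref{lem:condenser} gives a family of maps from $X_j$ to $X_{j-1}$, whose size is bounded independently of $j$.
From $X_1$ to $X_0$ we take the $3k_1$ coordinate maps.
Allowing repetitions, we index all these families by one finite alphabet $\Sigma$ containing $0$ and $1$, and write them $\phi_j^a : X_j \to X_{j-1}$ for $a \in \Sigma$.
With a new letter $\sharp$, we define
\[
L_f = \set{ a_1^{T_1} \cdots a_J^{T_J} \sharp x \ \left|\
\begin{array}{c}
J \ge 1,\ a_1, \ldots, a_J \in \Sigma,\ x \in X_J, \\
\phi_1^{a_1} \circ \cdots \circ \phi_J^{a_J}(x) = 1
\end{array} \right. }.
\]

For $j \ge 1$, a \textit{$j$-word} is a word of the form $a_{j+1}^{T_{j+1}} \cdots a_J^{T_J} \sharp x$ with $J \ge j$ and $x \in X_J$.
Its \textit{value} is $\phi_{j+1}^{a_{j+1}} \circ \cdots \circ \phi_J^{a_J}(x)$, an element of $X_j$.
This is well defined because $|x|$ determines $J$.
In particular, for $x \in X_j$ the word $\sharp x$ is a $j$-word of value $x$.

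\begin{lemma}
\label{lem:small_table}
The language $L_f$ is in $\QT{f}$.
\end{lemma}

\begin{proof}
Let $j$ be such that $m_{j-1} \le n < m_j$, and let $v$ have a non-empty profile of order $n$.
So $uv = a_1^{T_1} \cdots a_J^{T_J} \sharp x$ is in $L_f$ for some $u$ of length at most $n$.
If $J < j$, then $|v| \le m_j + 3k_j$.
Otherwise $v = yv'$, where $|y| \le m_j$ and $v'$ is a $j$-word.
Whether a word $zv'$ is in $L_f$ depends only on $z$ and on the value of $v'$, so $y$ and this value determine the profile of $v$.
In total there are $2^{O(m_j + k_j)}$ profiles, and $m_j + k_j = O(f(m_j)) = O(f(n))$.
\end{proof}

\subsection{The Delay Method}

The next theorem says that an automaton with few states must hold the information needed at order $m_J$ at a distance $D_J$ from the initial state which is smaller than $m_J$.
The difference is a sum of delays, one for each checkpoint.

\begin{theorem}
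\label{thm:delay}
Consider an alternating automaton of state complexity $s$ recognising $L_f$.
Let $p_1, \ldots, p_J$ be integers with $p_1 = 0$ and $0 \le p_j \le T_j$, and let $D_j = m_j - (p_1 + \cdots + p_j)$. If
\begin{equation}
\label{eq:delay}
2K \cdot p_j \cdot s(D_j) \le T_j \cdot f(m_j) \qquad \text{for } 1 \le j \le J,
\end{equation}
then $s(D_J) > f(m_J)$.
\end{theorem}

\begin{proof}
Let us say that $j$ is \textit{hidden} if $\chi_{D_j}$ is constant on some set of $2^{2k_j}$ many $j$-words with pairwise distinct values.

The index $1$ is not hidden.
Indeed, if the values of two $1$-words differ in the coordinate $\phi_1^a$, then $a^{m_1}$ belongs to the profile of order $m_1$ of exactly one of them.
Since $D_1 = m_1$, this profile is determined by $\chi_{D_1}$.

\vskip1em
We show that if $j \in \set{2,\ldots,J}$ is hidden, then so is $j-1$.
Write $D$, $T$, $p$ for $D_j$, $T_j$, $p_j$, so that $D_{j-1} = D - T + p$.
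Applying Lemma~\ref{lem:condenser} to the values of the words witnessing that $j$ is hidden, we obtain a letter $a$ and a set $V$ of at least $2^{(2+1/8) k_{j-1}}$ of these words such that the $(j-1)$-words $a^T v$, for $v \in V$, have pairwise distinct values.
By~\eqref{eq:speed}, for every $t \ge 0$ the set $\chi_{D-t}(a^t v)$ is the same for all $v \in V$.
If $p = 0$, taking $t = T$ shows that $j-1$ is hidden.

If $p \ge 1$, we look for a narrow place in the automaton. The sets
\[
Q_{D-t+p} \setminus Q_{D-t}, \qquad t = p,\ 2p,\ \ldots,\ \floor{T/p} p,
\]
are pairwise disjoint subsets of $Q_D$, and there are at least $T/(2p)$ values of $t$.
By~\eqref{eq:delay}, \eqref{eq:checkpoints} and~\eqref{eq:k}, one of these sets has size at most
\[
\frac{2p \cdot s(D)}{T} \le \frac{f(m_j)}{K} \le 2 f(m_{j-1}) \le \frac{k_{j-1}}{8}.
\]
For this $t$, the map $v \mapsto \chi_{D-t+p}(a^t v)$ takes at most $2^{k_{j-1}/8}$ values on $V$.
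It is therefore constant on a subset of $V$ of size $2^{2k_{j-1}}$.
By~\eqref{eq:speed} applied with $x = a^{T-t}$, the map $v \mapsto \chi_{D-T+p}(a^T v)$ is constant on this subset too.
So $j-1$ is hidden.

\vskip1em
It follows that $J$ is not hidden.
The $2^{3k_J}$ words $\sharp x$ with $x \in X_J$ have distinct values, so $\chi_{D_J}$ takes more than $2^{k_J}$ values on them.
Hence $s(D_J) > k_J > f(m_J)$.
\end{proof}

\section{When Query Tables Characterise Alternating State Complexity}
\label{sec:characterisation}

\begin{definition}[Stable Bound]
Let $f$ be a bound and $R \ge 1$ an integer.
A number $m \in \N$ is $R$-slow if $f(m+R) \le 2f(m)$, and $N_R(n)$ is the number of $R$-slow numbers smaller than $n$.
The bound $f$ is stable if there exists $R$ such that for all $n$,
\[
f(n) \le R \cdot f\big(n - \floor{N_R(n)/R}\big).
\]
\end{definition}

A bound satisfying $f(2n) = O(f(n))$ is stable, because $N_R(n) \le n$.
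A bound of order $c^n n^d$, with $c > 1$ and $d$ real, is stable because no number is $R$-slow when $R$ is large.
On the other hand, suppose that $f(n+1)/f(n)$ tends to $1$.
Then $N_R(n) = n - O(1)$ for each $R$, so iterating the inequality above a bounded number of times gives $f(2n) = O(f(n))$.
Thus $n^{\log n}$, $2^{\sqrt n}$ and $2^{n/\log n}$ are not stable.

\begin{theorem}
\label{thm:characterisation}
Let $f$ be a bound. Then $\Alt{f} = \QT{f}$ if and only if $f$ is stable.
\end{theorem}

\begin{proof}
Let $(m_j)$ be the checkpoints of $f$.

Assume that $f$ is stable with constant $R$, and let $L \in \QT{f}$, so that $h_L = O(f)$.
We apply Theorem~\ref{thm:pipeline} with $\eta_j = 1/(4R)$.
The term $2\floor{\eta_i T_i}$ is zero if $T_i < 4R$, and at most $(T_i - R)/R$ otherwise.
In the latter case, the $T_i - R$ numbers $m$ such that $m_{i-1} \le m < m_i - R$ are $R$-slow, since $f(m+R) \le 2f(m_{i-1})$.
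Summing over $i$ gives $m_j - d_j \le \floor{N_R(m_j)/R}$, and therefore $f(m_j) \le R f(d_j)$.
If $J$ is the largest index such that $d_{J-1} \le n$, then by~\eqref{eq:checkpoints}
\[
s(n) = O(f(m_{J-1})) = O(f(d_{J-1})) = O(f(n)).
\]
So $\QT{f} \subseteq \Alt{f}$, and the other inclusion is Lemma~\ref{lem:easy}.

\vskip1em
Conversely, assume that $\Alt{f} = \QT{f}$.
By Lemma~\ref{lem:small_table}, the language $L_f$ is recognised by an automaton with $s \le Cf$, for some $C \ge 1$.
Let $M = \lceil 2KC \rceil$, $p_1 = 0$, and $p_j = \floor{T_j/M}$ for $j \ge 2$.
Since $D_j \le m_j$, condition~\eqref{eq:delay} holds, and Theorem~\ref{thm:delay} gives
\[
f(m_j) \le C f(D_j) \qquad \text{for all } j \ge 1.
\]

Let $R = 8M$. We bound the number of $R$-slow numbers $m$ with $m_1 \le m \le m_j - R$.
By~\eqref{eq:checkpoints}, the interval $[m,m+R]$ contains at most one checkpoint.
So it meets an interval $[m_{i-1},m_i]$ with $2 \le i \le j$ and $T_i \ge R/2$.
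Each such $i$ accounts for at most $T_i + R + 1 \le 4T_i \le R p_i$ numbers $m$, where we used $p_i \ge T_i/(2M)$. Hence
\[
N_R(m_j) \le m_1 + R + R (m_j - D_j).
\]
The function $\psi(n) = n - \floor{N_R(n)/R}$ is non-decreasing, so $\psi(n) \ge D_j - m_1 - 1$ for $n \ge m_j$.
For $j \ge 1$ and $m_j \le n < m_{j+1}$ we obtain
\[
f(n) \le 2f(m_j) \le 2C f(D_j) \le 2C K^{m_1 + 1} f(\psi(n)).
\]
For $n < m_1$ we have $f(n) \le 2f(0) \le 2f(\psi(n))$.
Replacing $R$ by a larger integer can only increase $\psi(n)$, so any integer larger than $R$ and $2CK^{m_1+1}$ witnesses that $f$ is stable.
\end{proof}

\section{The Gap at Intermediate Growth Rates}
\label{sec:gap}

\subsection{The Exact Gap}

We now measure how far apart the two classes are when $f$ grows regularly.

\begin{definition}[Doubling Time]
Let $g$ be a function on the positive integers such that $g(1) = 1$, $g(n)$ is non-decreasing, $g(n)/n$ is non-increasing, and $g(n)/\sqrt n$ is monotone.
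A bound $f$ has doubling time $g$ if there are constants $\alpha, \beta > 0$ such that for all $n \ge 1$,
\[
\frac{\alpha}{g(n)} \le \ln \frac{f(n+1)}{f(n)} \le \frac{\beta}{g(n)}.
\]
\end{definition}

Up to constant factors, the doubling times of $n^\ell$, $n^{\log n}$, $2^{n^\theta}$ and $c^n$ are respectively $n$, $n/\log n$, $n^{1-\theta}$ and $1$.

\begin{theorem}
\label{thm:gap}
Let $f$ be a bound with doubling time $g$, and let
\[
\rho(n) = \min\big(g(n),\ n/g(n)\big).
\]
\begin{itemize}
\item Every language in $\QT{f}$ is in $\Alt{\rho f}$.
\item There is a constant $c > 0$ such that every alternating automaton recognising the language $L_f \in \QT{f}$ satisfies $s(n) \ge c \rho(n) f(n)$ for infinitely many $n$.
\end{itemize}
\end{theorem}

\begin{proof}
Note that $\rho(n)$ is non-decreasing and $\rho(n)/n$ is non-increasing.
Let $(m_j)$ be the checkpoints of $f$.
For $j \ge 2$, the inequalities~\eqref{eq:checkpoints} give $\sum_{m_{j-1} \le m < m_j} 1/g(m) = \Theta(1)$.
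Since $g(m) \le m$, this sum is at least $\ln(m_j/m_{j-1})$.
So the ratio $m_j/m_{j-1}$ is bounded, $g$ varies by a bounded factor on $[m_{j-1},m_j]$, and we have
\begin{equation}
\label{eq:smooth}
m_j = O(m_{j-1}) \qquad \text{and} \qquad T_j = \Theta(g(m_j)).
\end{equation}

\vskip1em
We start with the upper bound, and apply Theorem~\ref{thm:pipeline} to a language in $\QT{f}$.
If $g(n)/\sqrt n$ is non-increasing, then $\rho = g$. We take $\eta_j = 1/(4T_j)$, which gives $d_j = m_j$.
If $g(n)/\sqrt n$ is non-decreasing, then $\rho(n) = n/g(n)$. We take $\eta_j = g(m_j)/(4m_j)$, which gives
\[
m_j - d_j \le \frac12 \sum_{m=1}^{m_j} \frac{g(m)}{m} \le \frac{g(m_j)}{2\sqrt{m_j}} \sum_{m=1}^{m_j} \frac{1}{\sqrt m} \le g(m_j).
\]
In both cases $1/\eta_j = O(\rho(m_j))$ and $m_j - d_j \le g(m_j)$.

Let $n \ge 1$, and let $J$ be the largest index such that $d_{J-1} \le n$.
Since $d_j \ge m_j/2$, we have $m_{J-1} \le 2n$, and then $m_{J-1} \le n + g(2n) \le n + 2g(n)$.
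This implies $f(m_{J-1}) \le e^{2\beta} f(n)$.
By~\eqref{eq:smooth} we also have $m_J = O(n)$, so $\rho(m_J) = O(\rho(n))$.
Using~\eqref{eq:checkpoints}, we conclude that $s(n) = O(\rho(m_J) f(m_{J-1})) = O(\rho(n) f(n))$.

\vskip1em
We turn to the lower bound, in which the implicit constants depend only on $f$ and $g$.
Consider an automaton recognising $L_f$ and a large $n$. Let
\[
G = g(n) \qquad \text{and} \qquad \Gamma = \max \set{s(m)/f(m) \mid n/2 \le m \le n}.
\]
As $\rho$ is non-decreasing, it is enough to prove that $\Gamma = \Omega(\min(G, n/G))$.

Theorem~\ref{thm:delay} with all delays equal to zero gives $s(m_j) > f(m_j)$ for $j \ge 1$.
Using the last checkpoint up to $n$, we get $s(n) > f(n)/2$, so $\Gamma > 1/2$.
We may therefore assume that $n/G$ exceeds a large constant.
Let $m_I < \cdots < m_J$ be the checkpoints in $[n/2,n]$.
By~\eqref{eq:smooth}, we have $J - I = \Omega(n/G)$, and $T_j = \Theta(G)$ for $I < j \le J$.

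We choose the delays inductively. Let $p_j = 0$ for $j \le I$, and for $I < j \le J$ let
\[
p_j = \floor{\frac{T_j}{2K \Gamma \Phi_{j-1}}}, \qquad \text{where } \Phi_i = \exp\big(-\alpha (p_1 + \cdots + p_i)/G\big).
\]
Whenever $j \le J$ and $D_j \ge n/2$, the definition of doubling time gives
\begin{equation}
\label{eq:potential}
s(D_j) \le \Gamma f(D_j) \le \Gamma \Phi_j f(m_j).
\end{equation}
We check by induction on $j \in \set{I,\ldots,J}$ that $D_j \ge n/2$ and that $p_1, \ldots, p_j$ satisfy the hypotheses of Theorem~\ref{thm:delay}.
This is clear for $j = I$.
If it holds for $j-1$, then Theorem~\ref{thm:delay} and~\eqref{eq:potential} give $\Gamma \Phi_{j-1} > 1$.
So $p_j \le T_j$, and $D_j \ge D_{j-1} \ge n/2$.
Condition~\eqref{eq:delay} for $j$ then follows from~\eqref{eq:potential} and $\Phi_j \le \Phi_{j-1}$.

If $p_j = 0$ for some $j$ with $I < j \le J$, then $\Gamma \ge \Gamma \Phi_{j-1} > T_j/(2K) = \Omega(G)$, and we are done.
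Otherwise $p_j \ge T_j/(4K \Gamma \Phi_{j-1})$ for all these $j$.
Since $p_j \le T_j = O(G)$, we obtain
\[
\Phi_{j-1} - \Phi_j = \Phi_{j-1} \big(1 - e^{-\alpha p_j/G}\big) = \Omega(\Phi_{j-1}\, p_j/G) = \Omega(1/\Gamma).
\]
These $J - I$ differences add up to at most $1$, so $\Gamma = \Omega(J-I) = \Omega(n/G)$.
\end{proof}

\subsection{A Language Without a Minimal Automaton}

One could hope to close the gap by replacing query tables with a finer invariant.
That would mean assigning to each language $L$ a function which is, up to constant factors, both achievable and a lower bound for all alternating automata recognising $L$.
No such function exists in general.

\begin{theorem}
\label{thm:speedup}
There exists a language $L$ with the following property.
For every alternating automaton recognising $L$, of state complexity $s$, there is another one whose state complexity $s'$ satisfies $s'(n) = O(s(n)/\sqrt n)$ on an infinite set of integers $n$.
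\end{theorem}

\begin{proof}
Let $f(n) = 2^{1 + \sqrt n}$ and $L = L_f$.
By Theorem~\ref{thm:gap}, there are positive integers $n_1 < n_2 < \cdots$ such that $s(n_t) = \Omega(\sqrt{n_t} f(n_t))$.
Let $J_t = \lceil \sqrt{n_t} \rceil$. Passing to a subsequence, we assume that $J_{t+1} \ge 2J_t$.
We apply Theorem~\ref{thm:pipeline} with
\[
m_j = j^2 \qquad \text{and} \qquad \eta_j = \frac14 \max_t 2^{-|j - J_t|/2}.
\]
Then $m_j - d_j \le \sum_t \sum_{i \le j} i\, 2^{-|i - J_t|/2}$.
The inner sum is $O(J_t)$ if $J_t \le 2j$, and at most $J_t^2\, 2^{-J_t/4}$ otherwise.
As the $J_t$ grow at least geometrically, $d_j \ge j^2 - O(j)$.
So $d_{j-1} \le n_t$ implies $j \le J_t + O(1)$, and
\[
s'(n_t) = O\Big(\sum_{j \le J_t + O(1)} 2^j \cdot 2^{|j - J_t|/2}\Big) = O(2^{J_t}) = O(f(n_t)). \qedhere
\]
\end{proof}

\section{The Alternating State Complexity of Probabilistic Languages}
\label{sec:probabilistic}

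A set $U \subseteq A^{\le n}$ is \textit{shattered} if each of its subsets has the form $U \cap \pi_n(v)$.
Let $\vc_L(n)$ be the largest size of a shattered subset of $A^{\le n}$.
The Sauer-Shelah lemma~\cite{Sauer72,Shelah72} implies that a family of subsets of an $N$-element set which shatters no set of size $k+1$ has at most $(N+1)^k$ members. Thus
\begin{equation}
\label{eq:sauer}
\vc_L(n) \le \log \qt_L(n) \le \vc_L(n) \cdot \log\big(|A^{\le n}| + 1\big).
\end{equation}
Together with Corollary~\ref{cor:polynomial}, this shows that large shattered sets are the only obstruction to polynomial complexity.

\begin{corollary}
A language $L$ has polynomial alternating state complexity if and only if $\vc_L$ is bounded by a polynomial.
\end{corollary}

A \textit{probabilistic automaton}~\cite{Rabin63} with $k$ states consists of an initial distribution $\iota$, seen as a row vector, a stochastic $k \times k$ matrix $M_a$ for each letter $a$, and the indicator vector $\tau$ of a set of final states.
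The entries may be arbitrary real numbers.
For a word $w$, let $M_w$ be the product of the matrices of its letters.
Given a threshold $\theta$, the automaton defines the \textit{probabilistic language} $\set{w \mid \iota M_w \tau > \theta}$.

\begin{theorem}
\label{thm:probabilistic}
Every probabilistic language is in $\Alt{n}$.
More precisely, if it is defined by a probabilistic automaton with $k$ states, then it is recognised by an alternating automaton with $s(n) \le C k (n+1)$, where $C$ depends only on the alphabet.
\end{theorem}

\begin{proof}
Let $L$ be the language, $\lambda_u = \iota M_u$ and $\mu_v = M_v \tau - \theta \mathbf{1}$.
Since the entries of $\lambda_u$ add up to $1$, we have $uv \in L$ if and only if $\lambda_u \mu_v > 0$.

Let $U$ be a set of $k+1$ words.
There is a linear relation $\sum_{u \in U} c_u \lambda_u = 0$ in which some $c_u$ is positive.
If the profile of a word $v$ met $U$ exactly in $\set{u \mid c_u > 0}$, we would have $\sum_{u \in U} c_u \lambda_u \mu_v > 0$, a contradiction.
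So $U$ is not shattered, and $\vc_L(n) \le k$.
By~\eqref{eq:sauer} we have $h_L(n) = O(k(n+1))$, and Theorem~\ref{thm:dilation} with $\eta = 1$ gives the result.
\end{proof}

In particular $\Product$ is in $\Alt{n}$, which refutes the conjecture of~\cite{Fijalkow20}.
By Lemma~\ref{lem:easy} there are only two possibilities for a probabilistic language: it is regular, or its alternating state complexity is $\Theta(n)$.
With one more coordinate for the threshold, the proof applies to arbitrary real matrices.
It therefore covers the threshold languages of weighted automata over the reals, which include those of real-time quantum finite automata.

\section{Complete Languages for Polynomial Alternating State Complexity}
\label{sec:complete}

The characterisation suggests what a reduction should be: it translates suffixes, and answers each question about a prefix by asking questions about prefixes of comparable length.
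Like the automata themselves, reductions are not required to be computable.

\begin{definition}[Reduction]
A language $L \subseteq A^*$ reduces to $L' \subseteq B^*$ if there exist a map $\gamma : A^* \to B^*$ and an integer $c$ such that for all $n$,
the profile of order $cn + c$ of $\gamma(v)$ with respect to $L'$ determines the profile of order $n$ of $v$ with respect to $L$.
\end{definition}

Reductions compose.
If $L$ reduces to $L'$ then $\qt_L(n) \le \qt_{L'}(cn+c)$, so by Corollary~\ref{cor:polynomial} each class $\Alt{n^\ell}$ with $\ell \ge 1$ is closed under reductions.
A language is \textit{complete} for a class if it belongs to the class and every language in the class reduces to it.

For $y \in \set{0,1}^*$ let $\num(y) = \sum_i y(i) 2^i$, and for a real $\ell \ge 1$ let
\[
\Index_\ell = \set{\lozenge^p y \sharp x \ \left|\
\begin{array}{c}
x,y \in \set{0,1}^*,\ \num(y) < \min(p^\ell, |x|), \\
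x(\num(y)) = 1
\end{array} \right. }.
\]

\begin{theorem}
\label{thm:complete}
For every real $\ell \ge 1$, the language $\Index_\ell$ is complete for $\Alt{n^\ell}$.
The probabilistic language $\Product$ is complete for $\Alt{n}$.
\end{theorem}

The proof uses an encoding of words which serves all orders at once.

\begin{lemma}
\label{lem:encoding}
Let $L$ be recognised by an alternating automaton of state complexity $s$.
There is a map $v \mapsto x_v$ from $A^*$ to $\set{0,1}^*$ such that for all $n$, the first $2s(n)$ bits of the infinite word $x_v 000 \cdots$ determine $\pi_n(v)$.
\end{lemma}

\begin{proof}
We list the reachable states so that each $Q_n$ is an initial segment.
Then $\chi(v)$ gives a sequence of bits, which we pad with zeros if it is finite.
Fix a prefix-free binary code $e$ for $A^*$, and let $x_v$ be obtained by interleaving $e(v)$ with the first $|e(v)|$ bits of $\chi(v)$.
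The first $2s(n)$ bits of $x_v 000 \cdots$ contain the first $s(n)$ bits of $e(v) 000 \cdots$.
If the latter begin with a codeword, then it is $e(v)$, and we know $v$.
Otherwise $|e(v)| > s(n)$, and we know $\chi_n(v)$.
In both cases we know $\pi_n(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
We first count the profiles of order $n$ of $\Index_\ell$. Let $N = \lceil n^\ell \rceil$.
A word with a non-empty profile has one of the forms $x$, $y \sharp x$, or $\lozenge^p y \sharp x$ with $p \ge 1$, where $x$ and $y$ are binary.
In the first two cases all the letters $\lozenge$ come from the prefix.
The profile then depends only on the form, on the first $N$ letters of $x$, and on $\min(\num(y), N)$ if $y$ is present.
In the third case the profile is $\set{\lozenge^i \mid i_0 \le i \le n}$ for some $i_0$.
So $\Index_\ell$ is in $\QT{n^\ell} = \Alt{n^\ell}$.

Let $L \in \Alt{n^\ell}$, and let $\gamma(v) = \sharp x_v$ with $x_v$ given by Lemma~\ref{lem:encoding}.
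Given $n$, choose $p = O(n+1)$ such that $p^\ell \ge 2s(n)$.
The prefixes $\lozenge^p y$ with $|y| = \lceil \log (2s(n)) \rceil$ have length $O(n+1)$ and reveal the first $2s(n)$ bits of $x_v 000 \cdots$.
So $\gamma$ is a reduction to $\Index_\ell$.

\vskip1em
The language $\Product$ is in $\Alt{n}$ by Theorem~\ref{thm:probabilistic}.
Let $L \in \Alt{n}$. The number
\[
\theta_v = \frac34 + \sum_{i < |x_v|} x_v(i)\, 4^{-i-2}
\]
is dyadic and lies in $[3/4,1)$. We let $\gamma(v) = \sharp w$, where $\bin(w) = \theta_v$.
The profile of order $m$ of $\gamma(v)$ tells which multiples of $2^{-m}$ in $[0,1)$ exceed $1/(2\theta_v)$, a number in $(1/2,2/3]$.
Suppose that $x_v 000 \cdots$ and $x_{v'} 000 \cdots$ differ within their first $N$ bits.
Then $|\theta_v - \theta_{v'}| > 2^{-2N-3}$, so $1/(2\theta_v)$ and $1/(2\theta_{v'})$ differ by more than $2^{-2N-4}$.
Hence $\gamma(v)$ and $\gamma(v')$ have different profiles of order $2N+4$.
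Taking $N = 2s(n) = O(n+1)$ shows that $\gamma$ is a reduction.
\end{proof}

The candidates for completeness proposed in~\cite{Fijalkow20} are the languages $L_\ell$ of its hierarchy theorem.
They consist of the words $\lozenge^p u \sharp u_1 \sharp \cdots \sharp u_k$ such that $k \le p^\ell$ and $u$ is one of the binary words $u_1, \ldots, u_k$.
We note that with this definition, $L_\ell$ is not in $\Alt{n^\ell}$.
Indeed, the prefixes $\lozenge^n u$ with $|u| = n$ distinguish all sets of $n^\ell$ words of length $n$, so there are at least $\binom{2^n}{n^\ell} = 2^{\Omega(n^{\ell+1})}$ profiles of order $2n$.
The statement of the hierarchy theorem is unaffected.
It is witnessed, for every real $\ell \ge 1$, by $\Index_\ell$, for which the words $\sharp x$ already have $2^{\Omega(n^\ell)}$ profiles of order $n$.

\section*{Conclusion}

Query tables characterise alternating state complexity exactly for the stable bounds, which include $n^\ell$ and $c^n$.
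At these rates, building an alternating automaton amounts to counting profiles, and this is how we obtained linear automata for probabilistic languages and complete languages for the polynomial classes.
At regular intermediate rates the cost of transporting information appears, and the pipeline and delay methods determine it up to a constant factor.

\vskip1em
We end with two questions.
\begin{itemize}
\item Our automata have few states but large transition formulae.
Can every probabilistic language be recognised with linearly many states and formulae of bounded size?

\item What is the exact exponent for the prime numbers, written in binary with the least significant digit first?
Schlage-Puchta's lower bound~\cite{SchlagePuchta23} is $2^{n/2 - o(n)}$, and we do not improve it.
By Theorem~\ref{thm:characterisation} the question is purely arithmetical:
for $\theta > 0$, the primes are in $\Alt{2^{\theta n}}$ if and only if they form only $2^{O(2^{\theta n})}$ different patterns in the intervals $[k2^n, (k+1)2^n)$, for $k \in \N$.
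\end{itemize}

\end{document}
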